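\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,times}

\def\C{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\GG{{\mathbb G}}
\def\HH{{\mathsf H}}
\def\K{{\cal K}}
\def\OO{{\cal O}}
\def\I{{\cal I}}
\def\Sol{{\cal S}}
\def\RV{{\cal R}_V}
\def\FV{{\cal F}_V}
\def\db{\bar\partial}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Image}{Image}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}

\begin{document}

\title{The complex Radon transform along planes of arbitrary codimension on subschemes of $\C P^n$.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Henkin and Polyakov found the kernel and the image of the Radon transform along hyperplanes on a locally complete
intersection in a linearly concave domain. We describe them for planes of every codimension $c$, every closed
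subscheme $V\subset\C P^n$, and every domain $\Omega$ in the Grassmannian. Let $\Omega_z$ be the set of planes of
$\Omega$ through $z$. Suppose that $H_j(\Omega,\Omega_z)=0$ for $j\le\dim V-c+1$ whenever $z\in V$ and
$\Omega_z\ne\emptyset$. Then, up to explicit finite-dimensional spaces, the transform is an isomorphism onto the
solutions of the system of differential equations associated with $V$. The bound on $j$ is optimal. In higher
codimension the hypothesis used for hyperplanes, the existence of a continuous family of planes, is not sufficient.
\end{abstract}

\section{Introduction.}\label{Introduction}

The complex Radon transform acts on $\db$-cohomology classes of a projective variety $V$ that are given in a domain
swept out by planes. It turns them into holomorphic solutions of a system of differential equations with constant
coefficients. The purpose of this article is to determine, for planes of any dimension, which classes are lost
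and which solutions are obtained.

For hyperplanes and $V=\C P^n$ the answer goes back to Martineau \cite{Mar2} and to Gindikin and Henkin \cite{GH}.
Henkin \cite{He} treated smooth $V$, and Henkin and Polyakov \cite{HP2} treated locally complete intersections.
An inversion formula for complete intersections was given in \cite{HP3}. We first fix notation and recall the
result of \cite{HP2}.

Put $\PP=\C P^n$, let $1\le c\le n-1$ and $q=n-c$, and let $\GG$ be the Grassmannian of $q$-dimensional planes in
$\PP$. A $c\times(n+1)$ matrix $\xi=(\xi^a_j)$ of rank $c$ defines the plane $L_\xi=\{z:\xi z=0\}$.
For a domain (a nonempty connected open set) $\Omega\subset\GG$ we put
\begin{gather*}
\widehat\Omega=\{\xi:L_\xi\in\Omega\},\qquad D=\bigcup_{L\in\Omega}L,\qquad G=\PP\setminus D,\\
X=\{(z,L)\in D\times\Omega:z\in L\},\qquad \Omega_z=\{L\in\Omega:z\in L\}.
\end{gather*}
The projection $\pi:X\to D$ is a submersion with fibers $\Omega_z$, and the projection $\tau:X\to\Omega$ is a
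$\C P^q$-bundle. Let $\I\subset\OO$ be the sheaf of ideals generated by homogeneous polynomials $P_1,\dots,P_r$ of
positive degrees, $r\ge0$. We denote by $V$ the subscheme with structure sheaf $\OO/\I$, and put $p=\dim V$ and
$V_D=V\cap D$.

\begin{theorem}[\cite{HP2}]\label{OldTheorem}
Let $c=1$, and let $V$ be a locally complete intersection of pure dimension $p$ with dualizing bundle
$\omega_V^\circ$. Assume that $\Omega$ is the set of all hyperplanes contained in $D$, and that there is a continuous
family $D\ni z\mapsto L(z)\in\Omega_z$. Then the Radon transform on $H^{p-1}(V_D,\omega^\circ_V)$ has the following
properties:
\begin{itemize}
\item[(i)] its kernel is formed by the restrictions of classes from $H^{p-1}(V,\omega_V^\circ)$;
\item[(ii)] each form $dg$ on $\Omega$ with $P_k(\partial/\partial\xi)g=0$, $k=1,\dots,r$, is the Fantappi\'e
transform of a unique $\mu\in H^0(G,\OO/\I)'$, and the image of the Radon transform consists of those $dg$ for which
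$\mu$ annihilates $H^0(V,\OO/\I)$.
\end{itemize}
\end{theorem}

\noindent{\bf Remarks.}
\begin{itemize}
\item For $c\ge2$ and $V=\PP$ one has the Radon--Penrose transform, studied in \cite{GH}, \cite{EPW}, \cite{HP1},
\cite{DSc1}, \cite{DM}. Its image is known when the sets $\Omega_z$ have no reduced homology in degrees at most $q$;
see \cite[\S1.2]{DA}.
\item Results on the kernel for subvarieties are contained in \cite{HP1} and \cite{He}. For $p=c$ the description
of the kernel belongs to the inverse Abel theorem (Griffiths \cite{Gr}, Henkin and Passare \cite{HPa},
Fabre \cite{F}), which applies to analytic subvarieties as well. To our knowledge, the image has not been described
for general $V$ when $c\ge2$.
\end{itemize}

From now on no assumption is made on $c$, $V$ or $\Omega$ unless it is stated. The following definitions extend
those of \cite{HP2} to this setting.

\begin{definition}\label{Residual} (Residual Cohomologies)
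Let $\K^k$ be the sheaf of currents of bidegree $(n,k)$ on $\PP$ that are annihilated by $\I$. We call its sections
residual currents. If a space $B$ is given with a continuous map to $\PP$, then $\HH^k(B)$ denotes the
hypercohomology of the sheaf-theoretic inverse image of the complex $(\K^\bullet,\db)$ on $B$. For $B'\subset B$
the corresponding relative group is denoted by $\HH^k(B,B')$.
\end{definition}

The sheaves $\K^k$ are fine. Hence $\HH^k(D)$ is the space of $\db$-closed residual currents on $D$ modulo
$\db\K^{k-1}(D)$. A class in $\HH^{k+1}(\PP,D)$ is represented by a pair
$$(\psi,\phi)\in\K^{k+1}(\PP)\times\K^k(D),\qquad \db\psi=0,\quad \db\phi=\psi|_D,$$
and the pairs $(\db\beta,\beta|_D+\db\gamma)$ with residual $\beta,\gamma$ represent zero. By
Proposition~\ref{Resolution},
\begin{equation}\label{SerreGlobal}
\HH^k(\PP)\cong H^{n-k}(V,\OO/\I)',
\end{equation}
and for a locally complete intersection of pure dimension $\HH^q(D)\cong H^{p-c}(V_D,\omega^\circ_V)$.

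\begin{definition}\label{SystemDef} (Associated System)
Let $\Sol_V(\Omega)$ be the space of holomorphic forms
\begin{equation}\label{Shape}
f=\sum_{J=(j_1,\dots,j_c)}f_J(\xi)\,d\xi^1_{j_1}\wedge\dots\wedge d\xi^c_{j_c}
\end{equation}
on $\widehat\Omega$, with $f_J$ symmetric in $j_1,\dots,j_c$, such that
\begin{gather}
df=0,\qquad f_J(g\xi)=(\det g)^{-1}f_J(\xi)\quad\text{for }g\in GL_c(\C),\label{Universal}\\
P_k\left(\frac{\partial}{\partial\xi^1}\right)f_J=0\quad\text{for all }k\text{ and }J.\label{System}
\end{gather}
\end{definition}

For $c\ge2$ these forms descend to $\Omega$. For $c=1$ the sum $\sum\xi_jf_j$ is constant, and $f$ descends to
$\Omega$ exactly when this constant is zero (Lemma~\ref{Euler}).

\begin{definition}\label{RadonDef} (Complex Radon Transform)
The Radon transform of a $\db$-closed current $\phi\in\K^q(D)$ is $\RV[\phi]=\tau_*\pi^*\phi$. It is a $\db$-closed
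current of bidegree $(c,0)$, that is, a holomorphic $c$-form on $\Omega$. We identify it with its pull-back to
$\widehat\Omega$.
\end{definition}

Consider the Bochner--Martinelli kernel
$$b(w)=\kappa\,|w|^{-2c}\sum_{a=1}^c(-1)^{a-1}\bar w_a\bigwedge_{a'\ne a}d\bar w_{a'},\qquad w\in\C^c\setminus\{0\},$$
where the constant $\kappa\ne0$ will be fixed in Proposition~\ref{Coincidence}. For fixed $\xi$ its pull-back
$b_\xi=b(\xi z)$ is a $\db$-closed $(0,c-1)$-form on $\PP\setminus L_\xi$ with values in $\OO(-c)$.
We write $z_J=z_{j_1}\cdots z_{j_c}$.

\begin{definition}\label{FantappieDef} (Fantappi\'e Transform)
For a $\db$-closed current $\mu\in\K^{q+1}(\PP)$ let $F[\mu]$ be the form \eqref{Shape} with coefficients
\begin{equation}\label{Fmu}
f_J(\xi)=\langle\mu,z_Jb_\xi\rangle,\qquad L_\xi\cap\operatorname{supp}\mu=\emptyset.
\end{equation}
The Fantappi\'e transform of a class $(\psi,\phi)\in\HH^{q+1}(\PP,D)$ is defined near a plane $L\in\Omega$ by
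$$\FV[(\psi,\phi)]=F[\psi-\db(\chi\phi)],$$
where $\chi\in C_c^\infty(D)$ equals $1$ near $L$.
\end{definition}

For $c=1$ we have $\HH^{n}(\PP,D)=H^0(G,\OO/\I)'$, and both transforms agree with those of \cite{HP2} up to constant
factors (Propositions~\ref{Coincidence} and~\ref{Hyperplanes}).

Homology is taken with complex coefficients. We denote by $s_j$ the least dimension of a closed analytic subset of
$D$ containing the set
$$\{z\in V_D:\ H_j(\Omega,\Omega_z)\ne0\},$$
with $s_j=-\infty$ if this set is empty. Thus $s_0=-\infty$, and always $s_j\le p$. Our main result is the following.

\begin{theorem}\label{Main}
Let $V\subset\C P^n$ be any closed subscheme, let $1\le c\le n-1$, and let $\Omega\subset\GG$ be any domain.
Then the transforms define continuous linear maps
$$\RV:\HH^q(D)\to\Sol_V(\Omega),\qquad \FV:\HH^{q+1}(\PP,D)\to\Sol_V(\Omega),$$
and $\RV[\phi]=\FV[(0,\phi)]$. There is a canonical isomorphism
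\begin{equation}\label{Principle}
\Sol_V(\Omega)\cong\HH^{q+1}(\PP\times\Omega,X).
\end{equation}
Near each plane of $\Omega$ a solution $f\in\Sol_V(\Omega)$ has the form $F[\mu]$, and the class $M(f)$ of $\mu$ in
$\HH^{q+1}(\PP)=H^{c-1}(V,\OO/\I)'$ depends only on $f$. Moreover:
\begin{itemize}
\item[(i)] There is an exact sequence
\begin{equation}\label{General}
\HH^q(D\times\Omega,X)\to\HH^{q+1}(\PP,D)\xrightarrow{\ \FV\ }\Sol_V(\Omega)\to\HH^{q+1}(D\times\Omega,X),
\end{equation}
whose last map is \eqref{Principle} followed by restriction. We have $\Image\RV=\Image\FV\cap\Ker M$.
The equality $\RV[\phi]=0$ holds if and only if $\phi$ agrees near some plane of $\Omega$ with a $\db$-closed
residual current on $\PP$.

\item[(ii)] If $s_j\le c+j-1$ for all $j$, or if $c=1$, then $\FV$ is injective, and restriction to $D$ maps
$\HH^q(\PP)=H^c(V,\OO/\I)'$ isomorphically onto $\Ker\RV$.

\item[(iii)] If $s_j<c+j-1$ for all $j$, in particular if
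\begin{equation}\label{Lefschetz}
H_j(\Omega,\Omega_z)=0\qquad\text{for }j\le p-c+1\text{ and }z\in V_D,
\end{equation}
then $\FV$ is bijective and the following sequence is exact:
\begin{equation}\label{Clean}
0\to H^c(V,\OO/\I)'\to\HH^q(D)\xrightarrow{\ \RV\ }\Sol_V(\Omega)\xrightarrow{\ M\ }H^{c-1}(V,\OO/\I)'.
\end{equation}

\item[(iv)] If $\widetilde H_j(\Omega_z)=0$ for $j\le p-c$ and $z\in V_D$, then there is an exact sequence
$$0\to T^c\to\HH^q(D)\xrightarrow{\ \RV\ }\Sol_V(\Omega)\to T^{c-1},$$
where $T^k=\bigoplus_{j\ge0}H^j(\Omega,\C)\otimes H^{k+j}(V,\OO/\I)'$.
\end{itemize}
\end{theorem}

\noindent{\bf Remarks.}
\begin{itemize}
\item Statement (iii) contains Theorem~\ref{OldTheorem}. Indeed, for $D\ne\PP$ the hypothesis of that theorem makes
$\Omega$ a $\C$-convex domain (\cite{GH}, \cite{Z}; see \cite[\S2]{HP2}). So $\Omega$ and all $\Omega_z$, $z\in D$,
are contractible \cite[Ch.~2]{APS}. A closed $1$-form on $\Omega$ is then $dg$, and $P_k(\partial/\partial\xi)g$,
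being homogeneous of negative degree, vanishes if and only if its derivatives do.

\item Condition \eqref{Lefschetz} holds for every $V$ if $\Omega$ is convex in an affine chart of $\GG$, because the
sets $\Omega_z$ are then convex too. If \eqref{Lefschetz} holds and $V$ is a complete intersection with $p>c\ge2$,
then the outer terms of \eqref{Clean} vanish and $\RV$ is bijective.

\item Only points of $V$ enter \eqref{Lefschetz}, which gives new domains already for hyperplanes. Let
$V\cong\C P^1$ be the rational normal curve and $U\subset V$ any domain. The hyperplanes meeting $V$ only in $U$
form the symmetric power $\Omega=\mathrm{Sym}^nU$, and $\Omega_z=z+\mathrm{Sym}^{n-1}U$ for $z\in V_D=U$. The
classical isomorphisms $H_1(U)\cong H_1(\mathrm{Sym}^kU)$ give \eqref{Lefschetz}, although $\Omega$ is not
contractible when $U$ is multiply connected.

\item For all $n$, $c$ and $p\ge c$ the bound $p-c+1$ in \eqref{Lefschetz} is optimal: with $p-c$ in its place the
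cokernel can be infinite-dimensional (Proposition~\ref{Sharp}).

\item The literal extension of Theorem~\ref{OldTheorem} to higher codimension is false. Both the description of the
kernel and that of the image can fail for a domain with a smooth family of planes and contractible sets $\Omega_z$
(Proposition~\ref{Family}). Thus the terms with $j>0$ in (iv) do occur.

\item The criterion in (i) is necessary and sufficient, while the condition in (iii) is only sufficient. For example,
remove from a convex $\Omega$ a compact set with connected complement. This may disconnect the sets $\Omega_z$, but
it changes neither $D$ nor, by the Hartogs theorem, $\Sol_V(\Omega)$.

\item The division of the problem into a local analytic part and a topological part follows Eastwood, Penrose and
Wells \cite{EPW} and D'Agnolo and Schapira \cite{DSc1}, \cite{DSc2}. The complement of the incidence manifold is used
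as a kernel for the hyperplane transform in \cite{DE}. Proposition~\ref{Comparison} is a relative version, allowing
exceptional sets, of a theorem of Buchdahl \cite{Bu}. The sheaves $\K^k$ appear as an auxiliary tool in
\cite[\S3]{HP2}.
\end{itemize}

Section~\ref{Local} treats germs of solutions at one plane, and section~\ref{Incidence} passes from germs to an
arbitrary domain. The proof of Theorem~\ref{Main} is completed in sections~\ref{Kernels} and~\ref{Images}.
Section~\ref{Examples} contains the two counterexamples.

\section{Residual currents in the complement of a plane.}\label{Local}

The first proposition collects known facts that reduce questions about residual currents to questions about line
bundles. We write $\omega$ for the canonical sheaf of $\PP$.

\begin{proposition}\label{Resolution}
The complex $\K^\bullet$ is quasi-isomorphic to a finite complex
$${\cal E}^\bullet:\qquad {\cal E}^0=\omega\xrightarrow{(P_1,\dots,P_r)}{\cal E}^1=\bigoplus_k\omega(\deg P_k)
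\to{\cal E}^2\to\cdots$$
whose terms are finite sums of sheaves $\omega(l)$, $l\ge0$. The projection ${\cal E}^\bullet\to\omega$ corresponds
to the inclusion of $\K^\bullet$ in the complex of all currents. Furthermore:
\begin{itemize}
\item[(a)] isomorphism \eqref{SerreGlobal} holds;
\item[(b)] if $Z$ is a closed analytic subset of $D$, then the local cohomology sheaves ${\cal H}^k_Z(\K^\bullet)$
vanish for $k<n-\dim Z$;
\item[(c)] if $V$ is a locally complete intersection of pure dimension $p$, then
$\HH^{n-p+k}(D)\cong H^k(V_D,\omega^\circ_V)$.
\end{itemize}
\end{proposition}

\noindent{\bf Proof.} By the syzygy theorem, the presentation of $\OO/\I$ given by the $P_k$ extends to a finite
resolution ${\cal L}_\bullet$ by sums of sheaves $\OO(-l)$, $l\ge0$. Let ${\cal D}^{n,\bullet}$ be the complex of all
$(n,\bullet)$-currents. The total complex of ${\cal H}om_{\OO}({\cal L}_\bullet,{\cal D}^{n,\bullet})$ is
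quasi-isomorphic to ${\cal E}^\bullet={\cal H}om_{\OO}({\cal L}_\bullet,\omega)$ by the Dolbeault lemma. It is also
quasi-isomorphic to $\K^\bullet$, because the germs of distributions at $z$ form an injective $\OO_z$-module
(Malgrange \cite[Ch.~VII]{Mal}).

Thus $\HH^k(\PP)=\mathrm{Ext}^k(\OO/\I,\omega)$, and (a) is Serre duality on $\PP$ \cite[III.7.1]{Ha}. Scheja's
theorem \cite{Sch} states that ${\cal H}^k_Z(\OO)=0$ for $k<n-\dim Z$. Applied to the terms of ${\cal E}^\bullet$ it
gives (b). In case (c) the only nonzero cohomology sheaf of ${\cal E}^\bullet$ is
${\cal E}xt^{n-p}(\OO/\I,\omega)=\omega_V^\circ$ \cite[III.7]{Ha}.\qed

\medskip
On smooth representatives the isomorphism in (c) is multiplication by the Coleff--Herrera product of local equations
of $V$ \cite{DS}. These products are the currents used in \cite{HP2}.

Next we rewrite conditions \eqref{Universal}. Collecting in $df$ the terms with two differentials from the row
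$\xi^a$, we see that $df=0$ is equivalent to
\begin{equation}\label{John}
\frac{\partial f_{jJ'}}{\partial\xi^a_k}=\frac{\partial f_{kJ'}}{\partial\xi^a_j}
\end{equation}
for all $a,j,k$ and all $J'$ of length $c-1$.

\begin{lemma}\label{Euler}
For $f\in\Sol_V(\Omega)$ the functions $\sum_j\xi^a_jf_{jJ'}$ are constant. They vanish if $c\ge2$.
\end{lemma}

\noindent{\bf Proof.} Differentiation of \eqref{Universal} with respect to $g$ gives
$\sum_j\xi^a_j\,\partial f_J/\partial\xi^{a'}_j=-\delta_{aa'}f_J$. Hence, by \eqref{John},
$$\frac{\partial}{\partial\xi^{a'}_k}\sum_j\xi^a_jf_{jJ'}
=\delta_{aa'}f_{kJ'}+\sum_j\xi^a_j\frac{\partial f_{kJ'}}{\partial\xi^{a'}_j}=0.$$
It remains to note that $\widehat\Omega$ is connected and that the function is homogeneous of degree $1-c$.\qed

\medskip
For a multi-index $\alpha$ let $b^\alpha$ be obtained by applying $\partial_w^\alpha$ to the coefficients of $b$. It
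is a $(0,c-1)$-form on $\C P^{c-1}$ with values in $\OO(-c-|\alpha|)$. Put $b^\alpha_\xi=b^\alpha(\xi z)$, so that
\begin{equation}\label{Derivative}
\partial b^\alpha_\xi/\partial\xi^a_j=z_j\,b_\xi^{\alpha+e_a},
\end{equation}
where $e_a$ is the $a$-th unit vector. For the cover by the sets $\{w_a\ne0\}$, the Dolbeault isomorphism takes $b$ to
the \v Cech cocycle $\kappa'/(w_1\cdots w_c)$ with $\kappa'\ne0$ \cite[Ch.~5, \S1]{GrH}. By differentiation it takes
\begin{equation}\label{Cech}
b^\alpha\quad\text{to}\quad\kappa'(-1)^{|\alpha|}\alpha!\,w^{-\alpha-\mathbf 1},\qquad\mathbf 1=(1,\dots,1).
\end{equation}

\begin{lemma}\label{Correct}
The form $F[\mu]$ is holomorphic and satisfies \eqref{Universal} and \eqref{System}. Its germ at a plane $L$ depends
only on the class of $\mu$ in the group with compact supports $\HH_c^{q+1}(\PP\setminus L)=\HH^{q+1}(\PP,L)$. The
transform $\FV$ is well defined and continuous. Its germ at $L\in\Omega$ is the restriction
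$\HH^{q+1}(\PP,D)\to\HH^{q+1}(\PP,L)$ followed by $F$.
\end{lemma}

\noindent{\bf Proof.} The form $b(\xi z)$ is $\db$-closed in $(z,\xi)$. Therefore
$\partial b_\xi/\partial\bar\xi^a_j$ is $\db$-exact on $\PP\setminus L_\xi$, and the functions \eqref{Fmu} are
holomorphic. Equations \eqref{John} follow from \eqref{Derivative}. So do equations \eqref{System}, since $P_k\mu=0$.
The forms $b(gw)$ and $(\det g)^{-1}b(w)$, multiplied by $dw_1\wedge\dots\wedge dw_c$, have equal integrals over the
unit sphere. Hence they define the same element of the one-dimensional space $H^{c-1}(\C P^{c-1},\OO(-c))$, and this
proves \eqref{Universal}.

If $\mu=\db\gamma$ with $\gamma$ vanishing near $L$, then $F[\mu]=0$ near $L$, because $z_Jb_\xi$ is $\db$-closed.
In $\HH^{q+1}(\PP,L)$ a pair $(\psi,\phi)$ is equivalent to $(\psi-\db(\chi\phi),0)$. This gives the last assertion,
and with it the independence of $\FV$ of all choices. Continuity follows from \eqref{Fmu}.\qed

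\medskip
The relation between the two transforms is a boundary formula. For $c=1$ it is the formula of \cite[\S2]{HP2}.

\begin{proposition}\label{Coincidence}
The constant $\kappa=\kappa(n,c)$ can be chosen so that $\RV[\phi]=\FV[(0,\phi)]$ for every $\db$-closed
$\phi\in\K^q(D)$.
\end{proposition}

\noindent{\bf Proof.} It suffices to treat $V=\PP$. Both sides vanish on exact currents, the left one because
$\tau_*$ lowers bidegrees by $(q,q)$. So we may assume that $\phi$ is smooth.

Fix $\xi$ and put $w=\xi z$. Near $L_\xi$, in an affine chart $z_i=1$, write
$\phi=dw_1\wedge\dots\wedge dw_c\wedge\phi'$. The restrictions of the forms $z_J\phi'$ to $L_\xi$ do not depend on
the chart. The current $\db(b\wedge dw_1\wedge\dots\wedge dw_c)$ is a nonzero multiple of integration over $\{w=0\}$.
Hence
$$\langle\db(\chi\phi),z_Jb_\xi\rangle=C(n,c)\,\kappa\int_{L_\xi}z_J\phi',\qquad C(n,c)\ne0.$$
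On the incidence manifold, along the fiber over the chosen $\xi$, we have $dw_a=-\sum_jz_j\,d\xi^a_j$. So the fiber
integral $\tau_*\pi^*\phi$ is the form \eqref{Shape} with coefficients $\pm\int_{L_\xi}z_J\phi'$, the sign depending
only on $n$ and $c$.\qed

\medskip
The next proposition is the analytic part of the proof of Theorem~\ref{Main}. The plane $L$ is not required to meet
$V$ properly. For $c=1$ and $V=\PP$ the argument reduces to the classical comparison of the Taylor coefficients of a
Fantappi\'e transform with the moments of the functional.

\begin{proposition}\label{Germs}
Let $L\in\GG$ and $U=\PP\setminus L$. Then $\HH^k_c(U)=0$ for $k\le q$, and $F$ maps $\HH^{q+1}_c(U)$ bijectively onto
the space of germs at $L$ of solutions of \eqref{Shape}--\eqref{System}.
\end{proposition}

\noindent{\bf Proof.} The definitions are invariant under linear changes of coordinates. So we may write $z=(x,w)$
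with $x=(x_0,\dots,x_q)$, $w=(w_1,\dots,w_c)$ and $L=\{w=0\}$.

\smallskip
{\it Step 1: line bundles.} For $l\ge0$ we compute $H^k(U,\OO(-l))$ from the Stein cover by the sets $\{w_a\ne0\}$.
For $S\subset\{1,\dots,c\}$ let $\Lambda_S$ be the Fr\'echet space of Laurent series that converge on
$\C^{q+1}\times(\C^*)^c$, are homogeneous of degree $-l$, and involve only monomials in which the exponent of $w_a$ is
negative exactly for $a\in S$. The sections over $\{w_a\ne0,\ a\in S'\}$ form the space
$\bigoplus_{S\subset S'}\Lambda_S$.

The \v Cech complex is therefore the direct sum over $S$ of the tensor products of $\Lambda_S$ with the
finite-dimensional complexes spanned by the nonempty sets $S'\supset S$. Such a complex is exact unless
$S=\emptyset$ or $S=\{1,\dots,c\}$. In these two cases it has one-dimensional cohomology, in degree $0$ and $c-1$
respectively. Also $\Lambda_\emptyset=\C$ for $l=0$ and $\Lambda_\emptyset=0$ for $l>0$. Consequently all the spaces
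$H^k(U,\OO(-l))$ are Hausdorff, and they vanish for $k\ge c$. The space $H^{c-1}(U,\OO(-l))$ consists of the series
$$\sum_{|\beta|=|\alpha|+c-l}h_{\beta\alpha}\,x^\beta w^{-\alpha-\mathbf 1},\qquad
\sum|h_{\beta\alpha}|R^{|\alpha|}<\infty\quad\text{for all }R>0,$$
to which the constants must be added if $c=1$ and $l=0$.

Since the cohomology is Hausdorff in all degrees, Serre's duality theorem \cite{S} identifies
$H^{n-k}_c(U,\omega(l))$ with the topological dual of $H^k(U,\OO(-l))$. Thus
\begin{equation}\label{LineVanishing}
H^k_c(U,\omega(l))=0\qquad\text{for }k\le q.
\end{equation}
Moreover, a class $\mu\in H_c^{q+1}(U,\omega(l))$ is the same thing as a family of moments
\begin{equation}\label{Moments}
\mu_{\beta\alpha}=\mu(x^\beta w^{-\alpha-\mathbf 1}),\qquad|\mu_{\beta\alpha}|\le C^{|\alpha|+1}\ \text{ for some }C,
\end{equation}
together with the number $\mu(1)$ if $c=1$ and $l=0$.

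\smallskip
{\it Step 2: the case $V=\PP$.} The planes near $L$ are given by $\xi=(A,\mathrm{Id})$, that is, by $Ax+w=0$. Let
$f=F[\mu]$, and let the entries of $J$ and the indices $k_1,\dots,k_N$ lie in $\{0,\dots,q\}$. By \eqref{Derivative}
and \eqref{Cech},
\begin{equation}\label{Taylor}
\frac{\partial^Nf_J}{\partial A_{a_1k_1}\cdots\partial A_{a_Nk_N}}\Big|_{A=0}=\kappa'(-1)^N\alpha!\,\mu_{\beta\alpha},
\end{equation}
where $w^\alpha=w_{a_1}\cdots w_{a_N}$ and $x^\beta=x_Jx_{k_1}\cdots x_{k_N}$. For $c=1$ we also have
$\sum\xi_jf_j=\kappa\mu(1)$. Every moment occurs in these formulas, so $F$ is injective.

Conversely, let $f$ be a germ of a solution. The left side of \eqref{Taylor} does not change if we permute the entries
of $J$ or the pairs $(a_i,k_i)$. By \eqref{John} it also does not change if we exchange one of the $k_i$ with an entry
of $J$. Hence it depends only on $\alpha$ and $\beta$, and \eqref{Taylor} defines numbers $\mu_{\beta\alpha}$. The
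Cauchy inequalities bound the left side by $C^{N+1}N!$, and $N!\le c^N\alpha!$. So the estimate in \eqref{Moments}
holds. Putting $\mu(1)=\kappa^{-1}\sum\xi_jf_j$ if $c=1$, we obtain a class $\mu\in H^{q+1}_c(U,\omega)$.

On the slice $\xi=(A,\mathrm{Id})$ the difference $\tilde f=f-F[\mu]$ satisfies $\tilde f_J=0$ whenever all entries
of $J$ are at most $q$. By Lemma~\ref{Euler} and the choice of $\mu(1)$, on this slice
$$\tilde f_{(q+a)J'}=-\sum_{j\le q}A_{aj}\tilde f_{jJ'}.$$
Induction on the number of entries greater than $q$ shows that all $\tilde f_J$ vanish on the slice. By
\eqref{Universal}, $\tilde f=0$.

\smallskip
{\it Step 3: arbitrary $V$.} By \eqref{LineVanishing}, the spectral sequence
$H^k_c(U,{\cal E}^i)\Rightarrow\HH_c^{i+k}(U)$ has no nonzero terms with $k\le q$. Hence $\HH^k_c(U)=0$ for $k\le q$,
and the inclusion of residual currents in all currents identifies $\HH^{q+1}_c(U)$ with
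$$\left\{\mu\in H_c^{q+1}(U,\omega):\ P_k\mu=0\text{ in }H_c^{q+1}(U,\omega(\deg P_k))\text{ for all }k\right\}.$$
In view of Step 2 it remains to prove the following: if $P$ is homogeneous of degree $l\ge1$ and $f=F[\mu]$ satisfies
$P(\partial/\partial\xi^1)f_J=0$ for all $J$, then the class $P\mu$ is zero.

By the equivariance in \eqref{Universal}, $P(\sum_at_a\,\partial/\partial\xi^a)f_J=0$ for all $t\in\C^c$. We apply
\eqref{Derivative} and compare the coefficients of $t^\alpha$. This gives
$\langle P\mu,z_Jb^\alpha_\xi\rangle=0$ for $|\alpha|=l$ and all $L_\xi$ near $L$. Further differentiation gives
$\langle P\mu,h\,b^\alpha_\xi\rangle=0$ for all $|\alpha|\ge l$ and all homogeneous polynomials $h(x,w)$ of degree
$|\alpha|+c-l$. At $\xi=(0,\mathrm{Id})$ this says that $P\mu$ annihilates $h\,w^{-\alpha-\mathbf 1}$ whenever
$|\alpha|\ge l$. Since
$$x^\beta w^{-\alpha-\mathbf 1}=(x^\beta w_1^l)\,w^{-\alpha-le_1-\mathbf 1},$$
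all moments of $P\mu$ vanish. By Step 1, $P\mu=0$.\qed

\section{Cohomologies relative to the incidence manifold.}\label{Incidence}

Put $Y=\PP\times\Omega$. We now glue the isomorphisms of Proposition~\ref{Germs} and obtain \eqref{Principle}.

\begin{proposition}\label{Global}
We have $\HH^k(Y,X)=0$ for $k\le q$. There is an isomorphism $\HH^{q+1}(Y,X)\to\Sol_V(\Omega)$ which sends $u$ to the
solution whose germ at each $L$ is $F[u_L]$. Here $u_L\in\HH^{q+1}(\PP,L)$ is the restriction of $u$ to
$\PP\times\{L\}$.
\end{proposition}

\noindent{\bf Proof.} Let ${\cal N}^\bullet$ be the inverse image of $\K^\bullet$ on $Y\setminus X$, extended by zero
to $Y$. Its hypercohomology is $\HH^\bullet(Y,X)$. The projection $\sigma:Y\to\Omega$ is proper, so the stalk of
$R^k\sigma_*{\cal N}^\bullet$ at $L$ is $\HH^k_c(\PP\setminus L)$. By Proposition~\ref{Germs} these stalks vanish for
$k\le q$, and for $k=q+1$ they are mapped by $F$ bijectively onto the stalks of the sheaf of solutions.

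Every germ of $R^{q+1}\sigma_*{\cal N}^\bullet$ at $L$ is represented by a closed residual current $\mu$ vanishing
near $L$. Let $W\subset\Omega$ be the open set of planes disjoint from its support. The inverse image of $\mu$ is a
closed section of ${\cal N}^{q+1}$ on $\PP\times W$. It defines a section of $R^{q+1}\sigma_*{\cal N}^\bullet$ on $W$,
and the germs of this section are mapped to the germs of the single solution $F[\mu]$. So the maps of stalks form an
isomorphism of sheaves. The Leray spectral sequence of $\sigma$ now gives both assertions.\qed

\medskip
The same argument shows that the image of $u_L$ in $\HH^{q+1}(\PP)$ is locally constant in $L$. Since $\Omega$ is
connected, the map $M$ of Theorem~\ref{Main} is well defined. By construction,
\begin{equation}\label{MF}
M\big(\FV[(\psi,\phi)]\big)=[\psi].
\end{equation}

The topological hypotheses are used only through the following proposition.

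\begin{proposition}\label{Comparison}
Let $\rho:B\to D$ and $\rho':B'\to D$ be holomorphic submersions of connected manifolds, and let $g:B'\to B$ be a
continuous map with $\rho g=\rho'$. Let $H^j(g_z)$ be the relative cohomology, with complex coefficients, of the
induced map of fibers $g_z:B'_z\to B_z$. Let $N$ be an integer. Assume that for each $j$ the set
$\{z\in V_D:H^j(g_z)\ne0\}$ lies in a closed analytic set $Z_j\subset D$ with $\dim Z_j<n+j-N$, where
$\dim\emptyset=-\infty$. Then $g^*:\HH^k(B)\to\HH^k(B')$ is bijective for $k<N$ and injective for $k=N$.
\end{proposition}

\noindent{\bf Proof.} We work in the bounded derived category of sheaves of vector spaces on $D$. The fibers of
$\rho$ are oriented, say of real dimension $2m$. Poincar\'e--Verdier duality \cite[3.1.5, 3.3.2]{KS} gives
isomorphisms
$$H^k(B,\rho^{-1}{\cal C})\cong\Hom(\Phi,{\cal C}[k]),\qquad\Phi=R\rho_!\C_B[2m],$$
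functorial in the complex ${\cal C}$. Define $\Phi'$ in the same way from $\rho'$. By the Yoneda lemma, $g^*$ is
induced by a morphism $\Phi'\to\Phi$. Let $\Psi$ be its cone. Then $\Hom(\Psi,{\cal C}[k])=0$ if and only if $g^*$,
with coefficients in ${\cal C}$, is surjective in degree $k-1$ and injective in degree $k$.

Take for ${\cal C}$ the skyscraper sheaf $\C_z$. The space $\Hom(\Psi,\C_z[j])$ is dual to the stalk
${\cal H}^{-j}(\Psi)_z$. So this stalk vanishes if and only if $H^j(g_z)=0$.

Let $\Psi_V$ be the restriction of $\Psi$ to $V_D$, extended by zero to $D$. Since $\K^\bullet$ is supported on $V$,
we have $\Hom(\Psi,\K^\bullet[k])=\Hom(\Psi_V,\K^\bullet[k])$. The sheaf ${\cal H}_j={\cal H}^{-j}(\Psi_V)$ vanishes
outside $Z_j$, and therefore
$$\Hom({\cal H}_j[j],\K^\bullet[k])=\Hom({\cal H}_j,R\Gamma_{Z_j}\K^\bullet[k-j]).$$
By Proposition~\ref{Resolution}(b) this group is zero when $k-j<n-\dim Z_j$, in particular for all $k\le N$. The
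complex $\Psi_V$ is a finite successive extension of the ${\cal H}_j[j]$. Hence $\Hom(\Psi,\K^\bullet[k])=0$ for
$k\le N$.\qed

\medskip
Write $E^k=\HH^k(D\times\Omega,X)$. Applying the proposition to the inclusion $X\subset D\times\Omega$, with $N=q$ and
with $N=q+1$, we obtain
\begin{align}
s_j\le c+j-1\ \text{ for all }j\quad&\Longrightarrow\quad E^k=0\ \text{ for }k\le q,\label{Weak}\\
s_j<c+j-1\ \text{ for all }j\quad&\Longrightarrow\quad E^k=0\ \text{ for }k\le q+1.\label{Strong}
\end{align}

\section{Kernels of $\RV$ and $\FV$.}\label{Kernels}

The triple $X\subset D\times\Omega\subset Y$ has the exact sequence
\begin{equation}\label{Triple}
E^{k-1}\xrightarrow{\ \delta\ }\HH^k(Y,D\times\Omega)\xrightarrow{\ \lambda\ }\HH^k(Y,X)\to E^k.
\end{equation}
For $k=q+1$ we identify its third term with $\Sol_V(\Omega)$. Fix $L_0\in\Omega$, and let
$$\iota:\HH^k(Y,D\times\Omega)\to\HH^k(\PP,D)$$
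be the restriction to $\PP\times\{L_0\}$. It is surjective, because the pull-back under $Y\to\PP$ is a right inverse.
The first map of \eqref{General} is defined to be $\iota\delta$.

\begin{lemma}\label{Factor}
In degree $q+1$ we have $\lambda=\FV\circ\iota$.
\end{lemma}

\noindent{\bf Proof.} By Proposition~\ref{Global} and Lemma~\ref{Correct}, the germs at $L_0$ of both $\lambda(v)$ and
$\FV[\iota v]$ are obtained by applying $F$ to the restriction of $v$ to the pair
$(\PP\times\{L_0\},L_0\times\{L_0\})$. Holomorphic forms on the connected manifold $\widehat\Omega$ that have a common
germ are equal.\qed

\medskip
We can now describe the kernels for an arbitrary domain.

\begin{proposition}\label{KernelGeneral}
We have $\Ker\FV=\iota\delta(E^q)$, and $\HH^k(\PP,D)=\iota\delta(E^{k-1})$ for $k\le q$. For any $L\in\Omega$, a
closed current $\phi\in\K^q(D)$ satisfies $\RV[\phi]=0$ if and only if it agrees near $L$ with a closed current
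$\phi'\in\K^q(\PP)$.
\end{proposition}

\noindent{\bf Proof.} Since $\iota$ is surjective, Lemma~\ref{Factor} gives
$\Ker\FV=\iota(\Ker\lambda)=\iota\delta(E^q)$. For $k\le q$ the map $\delta$ in \eqref{Triple} is surjective by
Proposition~\ref{Global}, and hence so is $\iota\delta$.

The form $\RV[\phi]$ is zero if and only if its germ at $L$ is zero. By Propositions~\ref{Coincidence}
and~\ref{Germs}, this means that $\db(\chi\phi)=\db\gamma$ for some residual current $\gamma$ on $\PP$ vanishing near
$L$. The relation $\phi'=\chi\phi-\gamma$ shows that this is equivalent to the stated condition.\qed

\medskip
For hyperplanes no topological hypothesis is needed for the kernel. The reason is the classical polynomial convexity
of $G$ (compare \cite[Ch.~2]{APS}).

\begin{proposition}\label{Hyperplanes}
Let $c=1$. Then $\HH^k(\PP,D)=0$ for $k<n$ and $\HH^n(\PP,D)=H^0(G,\OO/\I)'$. The transform $\FV$ is given by
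$$\FV[\mu]=\kappa\sum_j\mu\left(\frac{z_j}{\xi z}\right)d\xi_j$$
and is injective.
\end{proposition}

\noindent{\bf Proof.} We may assume that $G\ne\emptyset$ and $L_0=\{z_0=0\}$, so that $G$ is a compact subset of
$\C^n$. Let $G'$ be its polynomial hull, and put $\ell_\xi=\xi z/z_0$. The set of $\xi\in\widehat\Omega$ for which
$\ell_\xi$ has no zeros on $G'$ is open and nonempty. For such $\xi$ the Oka--Weil theorem, applied to $1/\ell_\xi$,
gives $\min_{G'}|\ell_\xi|=\min_G|\ell_\xi|$. So this set is also closed in $\widehat\Omega$. Hence
$G'\cap D=\emptyset$, that is, $G'=G$.

For a polynomially convex compact set, Martineau's duality theorem \cite{Mar1} states that $H^k_G(\C^n,\omega)=0$ for
$k<n$ and $H^n_G(\C^n,\omega)=\OO(G)'$. The value of a pair $(\psi,\phi)$ on $h$ is
$\langle\psi-\db(\chi\phi),h\rangle$, where $\chi=1$ outside a small neighborhood of $G$. As in Step 3 of
Proposition~\ref{Germs}, it follows that $\HH^k(\PP,D)=0$ for $k<n$, and that $\HH^n(\PP,D)$ consists of the
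$\mu\in\OO(G)'$ with $P_k\mu=0$ for all $k$. By Cartan's Theorem~B this space is $H^0(G,\OO/\I)'$. The formula for
$\FV$ is \eqref{Fmu} with $b(w)=\kappa/w$. If $\FV[\mu]=0$, then $\mu$ annihilates the polynomials by \eqref{Taylor},
and so $\mu=0$ by the Oka--Weil theorem.\qed

\medskip
\noindent{\bf Proof of statement (ii) of Theorem~\ref{Main}.} Under either hypothesis $\FV$ is injective and
$\HH^q(\PP,D)=0$. In the first case this follows from \eqref{Weak} and Proposition~\ref{KernelGeneral}, and in the
second from Proposition~\ref{Hyperplanes}. The assertion about $\RV$ then follows from Proposition~\ref{Coincidence}
and the exact sequence
\begin{equation}\label{Pair}
\HH^q(\PP,D)\to\HH^q(\PP)\to\HH^q(D)\xrightarrow{\phi\mapsto(0,\phi)}\HH^{q+1}(\PP,D)\to\HH^{q+1}(\PP).
\end{equation}
\qed

\section{Images of $\FV$ and $\RV$.}\label{Images}

Together with Proposition~\ref{KernelGeneral}, the next proposition proves statements (i) and (iii) of
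Theorem~\ref{Main}.

\begin{proposition}\label{ImageGeneral}
The image of $\FV$ is the kernel of the map $\Sol_V(\Omega)\to E^{q+1}$, and $\Image\RV=\Image\FV\cap\Ker M$. If
$s_j<c+j-1$ for all $j$, then $\FV$ is bijective and \eqref{Clean} is exact.
\end{proposition}

\noindent{\bf Proof.} By Lemma~\ref{Factor} and the surjectivity of $\iota$, the maps $\FV$ and $\lambda$ have the same
image. So the first assertion follows from \eqref{Triple}. The second follows from \eqref{MF}, \eqref{Pair} and
Proposition~\ref{Coincidence}. Under the hypothesis on $s_j$ we have $E^{q+1}=0$ by \eqref{Strong}. Then $\FV$ is
surjective and $\Image\RV=\Ker M$. The remaining assertions are statement (ii).\qed

\medskip
Condition \eqref{Lefschetz} implies the hypothesis on $s_j$, because $s_j\le p<c+j-1$ for $j>p-c+1$.

\medskip
\noindent{\bf Proof of statement (iv) of Theorem~\ref{Main}.} We apply Proposition~\ref{Comparison} with $B=D$,
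$B'=X$, $g=\pi$ and $N=q+1$. Here $H^j(g_z)=\widetilde H^{j-1}(\Omega_z)$. So we may take $Z_j=\emptyset$ for
$j\le p-c+1$ and $Z_j=V_D$ for larger $j$. We conclude that $\pi^*:\HH^q(D)\to\HH^q(X)$ is bijective.

By Proposition~\ref{Global}, the pair $(Y,X)$ has the exact sequence
$$0\to\HH^q(Y)\to\HH^q(X)\to\Sol_V(\Omega)\to\HH^{q+1}(Y).$$
The connecting map sends $\pi^*\phi$ to the pull-back of $(0,\phi)$ under $(Y,X)\to(\PP,D)$. By Lemma~\ref{Factor}
this is $\FV[(0,\phi)]=\RV[\phi]$. Finally, by proper base change, the derived direct image under $\sigma$ of the
inverse image of $\K^\bullet$ on $Y$ is the constant complex with fiber $\K^\bullet(\PP)$. Hence
$$\HH^k(Y)\cong\bigoplus_jH^j(\Omega,\C)\otimes\HH^{k-j}(\PP),$$
and this is $T^{n-k}$ by \eqref{SerreGlobal}. The proof of Theorem~\ref{Main} is complete.\qed

\section{Sharpness of the hypotheses.}\label{Examples}

We keep the coordinates $z=(x,w)\in\C^{q+1}\times\C^c$. The first example shows that the range of $j$ in
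\eqref{Lefschetz} cannot be shortened. Its domain satisfies $s_j\le c+j-1$ for all $j$, so the strict inequality in
(iii) cannot be relaxed either.

\begin{proposition}\label{Sharp}
Let $1\le c\le n-1$ and $c\le p\le n$. There exist a linear subspace $V\subset\C P^n$ of dimension $p$ and a domain
$\Omega\subset\GG$ such that $H_j(\Omega,\Omega_z)=0$ for $j\le p-c$ and $z\in V_D$, while the images of $\RV$ and
$\FV$ have infinite codimension in $\Sol_V(\Omega)$.
\end{proposition}

\noindent{\bf Proof.} By Theorem~\ref{Main}(i) the image of $\RV$ has finite codimension in that of $\FV$, so it is
enough to consider $\RV$. Put $m=p-c$ and $V=\{x_{m+1}=\dots=x_q=0\}$. We work in the chart of $\GG$ formed by the
planes $Ax+w=0$, and put $t=(t_0,\dots,t_m)=(A_{10},\dots,A_{1m})$.

Let $h(A)$ be a holomorphic function that locally depends only on $t$. The form
$$f^h=\sum_{j_1,\dots,j_c=0}^m\frac{\partial^ch}{\partial t_{j_1}\cdots\partial t_{j_c}}\,
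dA_{1j_1}\wedge\dots\wedge dA_{cj_c}$$
is closed, and we claim that it is a solution. For $\xi=g\cdot(A,\mathrm{Id})$ and a fixed vector $x$ we have
$dA\cdot x=g^{-1}d\xi\cdot(x,-Ax)$. A symmetric tensor is a linear combination of powers $x^{\otimes c}$, and here we
may take $x_{m+1}=\dots=x_q=0$. So the pull-back of $f^h$ has the form \eqref{Shape} with symmetric coefficients and
satisfies \eqref{Universal}. Its coefficient $f_J$ vanishes if $J$ contains an index $k\in\{m+1,\dots,q\}$. By
\eqref{John}, $\partial f_J/\partial\xi^1_k=0$ for such $k$ and all $J$. These are equations \eqref{System}.

\smallskip
{\it The case $m=0$.} Take $\Omega=\{A:|A_{10}e^{-A_{11}}-1|<1\}$. It is connected, so $H_0(\Omega,\Omega_z)=0$ for
$z\in D$. The function $\ell=A_{11}+\log(A_{10}e^{-A_{11}})$ is a single-valued branch of $\log t_0$ on $\Omega$. For
$h=t_0^c\,\ell^k$, $k\ge1$, the coefficient of $f^h$ is a polynomial of degree $k$ in $\ell$. Hence no nontrivial
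linear combination of these solutions is invariant under $A_{11}\mapsto A_{11}+2\pi i$. On the other hand, $\HH^q(D)$
is the space of holomorphic $c$-forms on $V_D$. Up to a constant, $\RV$ is the pull-back under the map
$L\mapsto L\cap V$, and this map does not depend on $A_{11}$.

\smallskip
{\it The case $m\ge1$.} Write $m=\nu+2l$ with $\nu\in\{1,2\}$, and $t=(t_0,y,u,v)$ with $y\in\C^\nu$ and
$u,v\in\C^l$. Let $Q(y)=y_1^2$ if $\nu=1$, and $Q(y)=y_1^2+y_2^3$ if $\nu=2$. Put
$$\varphi(t)=Q(y)+u\cdot v-t_0,\qquad T=\{t:\varphi(t)\ne0\},\qquad\Omega=\{A:t\in T\}.$$
We claim that for every affine hyperplane $\Pi\subset\C^{m+1}$
\begin{equation}\label{Sections}
T\cap\Pi\ne\emptyset\qquad\text{and}\qquad H_j(T,T\cap\Pi)=0\ \text{ for }j\le m.
\end{equation}
The map $\varphi:T\to\C^*$ is a trivial bundle with fiber $\C^m$. So we must show that the relative homology of the
map $\varphi:T\cap\Pi\to\C^*$ vanishes in degrees at most $m$. If $\Pi$ is parallel to the $t_0$-axis, this map is
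again a trivial bundle with affine fibers. Otherwise $(y,u,v)$ are coordinates on $\Pi$. After a translation in $u$
and $v$ we have $\varphi=Q_1(y)+u\cdot v$ on $\Pi$, where $Q_1-Q$ is an affine function.

The set $\{Q_1\ne0\}\subset\C^\nu$ is connected, and $Q_1$ maps its first homology onto $H_1(\C^*)$. If $\nu=2$, then
$Q_1$ is irreducible, because a cubic polynomial in $y_2$ is not a square. The first homology is then generated by a
loop around the curve $\{Q_1=0\}$, and the map on $H_1$ is bijective. Since $H_2(\C^*)=0$, in both cases the relative
homology of $Q_1:\{Q_1\ne0\}\to\C^*$ vanishes in degrees at most $\nu$. This proves \eqref{Sections} for $l=0$.

For $l\ge1$ consider the map $(\varphi,u):T\cap\Pi\to\C^*\times\C^l$, which has the same relative homology as
$\varphi$. Over $\{u\ne0\}$ it is a bundle with affine fibers, hence a homology equivalence. On both sides $\{u=0\}$ is
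a submanifold of complex codimension $l$, whose normal bundle is trivialized by $u$. By the Thom isomorphism, the
relative homology of $(\varphi,u)$ in degree $j$ equals that of its restriction $\{Q_1\ne0\}\times\C^l\to\C^*$ in degree
$j-2l$. So it vanishes for $j\le\nu+2l$, and \eqref{Sections} is proved.

It follows from \eqref{Sections} that $D=\{x\ne0\}$. For $z=(x,w)\in V_D$ let $\Pi=\{t:\sum t_jx_j=-w_1\}$. The
projections $\Omega\to T$ and $\Omega_z\to T\cap\Pi$ are trivial bundles with affine fibers, so
$H_j(\Omega,\Omega_z)=0$ for $j\le m$. Since $D$ contains every plane $Ax+w=0$, every Radon transform extends
holomorphically to all $A$. But for $h=\varphi^{-k}$, $k\ge1$, the coefficient of $dA_{10}\wedge\dots\wedge dA_{c0}$ in
$f^h$ is a nonzero multiple of $\varphi^{-k-c}$. No nontrivial linear combination of these solutions extends.\qed

\medskip
The second example shows that a continuous family of planes does not imply the exactness of \eqref{Clean}, even when
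the sets $\Omega_z$ are contractible.

\begin{proposition}\label{Family}
Let $c\ge2$ and $n=2c-1$, so that $x,w\in\C^c$. Let $D=\{z:x^*w\ne0\}$, where $x^*$ is the conjugate transpose of $x$,
and let $\Omega$ be the set of all $q$-planes contained in $D$. Then $\Omega$ is a domain, there is a smooth family
$D\ni z\mapsto L(z)\in\Omega_z$, and all $\Omega_z$, $z\in D$, are contractible. Nevertheless:
\begin{itemize}
\item[(a)] if $c=3$ and $V\subset\C P^5$ is a smooth sextic hypersurface, then $H^c(V,\OO/\I)=0$, but
$\dim\Ker\RV=1$;
\item[(b)] if $V=\{x_0^{c+2}=x_1^{c+2},\ x_2=\dots=x_{c-1}=0\}$, then $H^{c-1}(V,\OO/\I)=0$, but
$\Image\RV\ne\Sol_V(\Omega)$.
\end{itemize}
\end{proposition}

\noindent{\bf Proof.} A plane contained in $D$ misses $\{x=0\}$, so it is a graph $w=Ax$. The graph lies in $D$ if and
only if the numerical range $\{x^*Ax:|x|=1\}$ does not contain $0$. The numerical range is compact and, by the
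Toeplitz--Hausdorff theorem, convex. Hence $\Omega$ is the union of the convex open sets
$$\Omega^\theta=\{A:\ \mathrm{Re}\,(e^{-i\theta}x^*Ax)>0\text{ for all }x\ne0\}.$$
The linear homotopy from $A$ to $c^{-1}(\mathrm{tr}\,A)\,\mathrm{Id}$ preserves each $\Omega^\theta$. It retracts
$\Omega$ onto $\C^*\cdot\mathrm{Id}$, so $\Omega$ has the homotopy type of a circle.

For $z\in D$ put $\varepsilon=x^*w/|x^*w|$ and
$$A(z)=\varepsilon\left(\frac{ww^*}{|x^*w|}+\mathrm{Id}-\frac{xx^*}{|x|^2}\right).$$
The matrix in parentheses is positive definite, and $A(z)x=w$. This gives the smooth family. If
$A\in\Omega_z\cap\Omega^\theta$, then $\mathrm{Re}\,(e^{-i\theta}\varepsilon)>0$, and so $A(z)\in\Omega^\theta$.
Therefore $\Omega_z$ is star-shaped with respect to $A(z)$.

In case (a) we have $H^3(V,\OO/\I)=0$ and $\dim H^4(V,\OO/\I)=1$. Theorem~\ref{Main}(iv) gives
$\dim\Ker\RV=\dim T^3=1$.

In case (b), $V$ is a hypersurface of degree $c+2$ in a linear subspace $\C P^{c+1}$. So $H^{c-1}(V,\OO/\I)=0$, and
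$\HH^q(\PP)=H^0(V,\omega_V^\circ)$ is spanned by a nowhere vanishing section $\psi$. The variety $V_D$ is a disjoint
union of $c+2$ manifolds isomorphic to $\C^*\times\C^{c-1}$. On each of them $x$ has a fixed direction, and
$h=x^*w/|x|^2$ is a holomorphic coordinate on the factor $\C^*$.

On the union $D^\theta$ of the planes of $\Omega^\theta$ we have $\mathrm{Re}\,(e^{-i\theta}h)>0$. Let $\log_\theta$ be
the branch of the logarithm on this half-plane with imaginary part within $\pi/2$ of $\theta$. The forms
$\RV[(\log_\theta h)\,\psi]$ are solutions on the domains $\Omega^\theta$. They agree on overlaps, because two branches
differ by a constant and $\RV[\psi]=0$. So they define a solution $f\in\Sol_V(\Omega)$.

Suppose that $f=\RV[\phi]$, where $\phi$ is a holomorphic $c$-form on $V_D$. Theorem~\ref{Main}(ii), applied to the
convex domain $\Omega^0$, gives $\phi/\psi=\log_0h+\mathrm{const}$ on $V\cap D^0$. Then $\log h$ has a single-valued
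continuation to $\C^*\times\C^{c-1}$, which is impossible.\qed

\end{document}
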